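\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\newcommand\I{\mathscr I}
\newcommand\cQ{\mathscr Q}
\newcommand\cG{\mathscr G}
\newcommand\cK{\mathscr K}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cJ{\mathcal J}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\rk{\operatorname{rank}}
\newcommand\Ent{\operatorname{Ent}}
\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[A sharp criterion for slope instability]{A sharp criterion for slope instability of relative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}\noindent
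Stoppa and Tenni proved that complete intersections in a projective bundle over a curve of large genus are slope unstable if the bundle is unstable for a modified slope. We prove the converse for very general complete intersections whose degrees exceed an explicit bound: if the bundle is semistable for that slope, then all the polarisations in question carry K\"ahler metrics of constant scalar curvature. The bound is optimal for hypersurfaces in bundles pulled back from $\PP^1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,L)$ be a normal polarised complex variety of dimension $n$. A closed subscheme $Z\subset X$ determines two polynomials $\alpha_0,\alpha_1$ through the expansion
\[\chi(L^k\otimes\I_Z^{kx})=\alpha_0(x)k^n+\alpha_1(x)k^{n-1}+o(k^{n-1}).\]
In the terminology of Ross and Thomas \cite{RT}, $Z$ \emph{slope-destabilises} $(X,L)$ if
\begin{equation}\label{destab}
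\mu_c(Z,L):=\frac{\int_0^c(\alpha_1+\frac12\alpha_0')\,dx}{\int_0^c\alpha_0\,dx}>\mu(X,L):=\frac{\alpha_1(0)}{\alpha_0(0)}
\end{equation}
for some positive $c$ not exceeding the Seshadri constant $\epsilon(Z,L)$. Then $(X,L)$ is K-unstable, and if $X$ is smooth the class $c_1(L)$ contains no K\"ahler metric of constant scalar curvature (cscK metric). Ross \cite{ross} showed that this happens on some surfaces of general type. Stoppa and Tenni \cite{ST} then found a systematic supply of examples, which we now recall.

Let $C$ be a smooth projective curve of genus $g$, and $E$ a vector bundle on $C$ of rank $e=n+r$, with $n\ge2$ and $r\ge1$. Assume that $V=E^*$ is globally generated and nontrivial, so that $d=\deg V>0$. Let $\pi\colon\PP(E)\to C$ be the bundle of lines and $X\subset\PP(E)$ a complete intersection of divisors in $|\cO(m_i)|$, with $m_1,\dots,m_r\ge2$. For a $\Q$-divisor $A$ on $C$ put $\cL_A=(\cO(1)\otimes\pi^*A)|_X$.

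\begin{defn}
For a bundle $F$ of rank greater than $r$ let $\mu^r(F)=\deg F/(\rk F-r)$, as in \cite{ST}. We call $E$ \emph{$\mu^r$-semistable} if $\mu^r(F)\le\mu^r(E)$ for every subbundle $F$ of rank greater than $r$. We write $h=d/n=-\mu^r(E)$.
\end{defn}

By the main theorem of \cite{ST}, if $E$ is not $\mu^r$-semistable then a general $(X,\cL_A)$ is slope unstable, provided $A$ is small and $g$ is large compared with the other numerical data. This leaves open whether $\mu^r$ detects all the instability that appears in this limit. Existence theorems for cscK metrics on fibrations, such as \cite[Theorem 8.19]{hattori}, treat the opposite regime $\deg A\gg0$, and we know of no earlier converse. Here we prove one.

Let $g_0$ be the least genus of a curve $C_0$ such that $V$ is the pullback of a globally generated bundle by a finite map $C\to C_0$. Put
\[m_0=n\quad\text{if }g_0=0,\qquad m_0=\big(3^{e^2}(2g_0+2)\big)^{2e^2}\quad\text{if }g_0>0.\]

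\begin{thm}\label{main}
Suppose $g\ge1$ and $m_i\ge m_0$ for all $i$, and let $X$ be very general.

\emph{(a)} If $E$ is $\mu^r$-semistable, then $\cL_A$ is ample exactly when $\deg A>-h$, and for every such $A$ the class $c_1(\cL_A)$ contains a cscK metric.

\emph{(b)} If $E$ is not $\mu^r$-semistable, then $\mu_{\max}(V)>h$. Let $F\subset E$ be the annihilator of the maximal destabilising subbundle of $V$. Let $A$ be any ample $\Q$-divisor, $b=h+\deg A$ and $M=\sum m_i$. Then $Z=\PP(F)\cap X$ has $\epsilon(Z,\cL_A)\ge1$, and \eqref{destab} holds at $c=1$ if and only if
\begin{equation}\label{threshold}
2g-2>\frac{(n+1)(M-r)\,b^2}{\mu_{\max}(V)-h}+(M-e)(2b-h)-d.
\end{equation}
\end{thm}

Part (a) is the main point. It says that when the condition of Stoppa and Tenni fails, no subscheme and no test configuration destabilises, however large the genus. If in addition $V$ is ample, $n\ge3$ and $M\ge e$, we find a cscK metric in \emph{every} K\"ahler class of $X$. Part (b) is an exact form of the computation in \cite{ST}, with $A$ no longer required to be small. It holds for all degrees $m_i$ and every normal $X$ meeting $\PP(F)$ properly.

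The bound $m_0$ stays finite in the limit of \cite{ST}, where $g\to\infty$ with $d$ bounded. Indeed $V$ is generated by $e+1$ sections, so it is the pullback of $T_{\PP^e}(-1)$ by a map $C\to\PP^e$ of degree $d$. Normalising the image gives $g_0\le(d-1)(d-2)/2$. If $C$ is hyperelliptic and $g\ge d$, this map factors through $\PP^1$ by the Castelnuovo--Severi inequality, so $m_0=n$.

Let $\xi=c_1(\cO(1))$, let $\Phi$ be the class of a fibre of $\pi$, and put $N=\xi-h\Phi$. This class has $N^n\cdot X=0$. We shall see that stability in large genus depends on whether $N$ is nef on $X$, and most of our work goes into deciding this.

\begin{thm}\label{nef}
Suppose $m_i\ge m_0$ for all $i$. Then $N$ is nef on a very general $X$ if and only if $E$ is $\mu^r$-semistable.
\end{thm}

For hypersurfaces in $\PP^1\times\PP^n$ this is due to Ottem \cite{ottem}, who adapted Mumford's example of a strictly nef divisor that is not ample. From him we take the idea of specialising $X$ to the image of a semistable projective bundle over a cover of $C$. The new task is to construct such covers for an arbitrary bundle, curve and codimension. The passage from nefness to metrics rests on theorems of G.~Chen \cite{gchen} and Chen--Cheng \cite{CC}. For surfaces without negative curves that mechanism is well known, see \cite{CC,SD}. In the single case $r=1$, $m_1=n$ we also use a theorem from Dervan's preprint \cite{dervan}.

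In the last section we return to the conic bundles of \cite{ST}, and we show that a lower bound on \emph{each} $m_i$ is needed: part (a) can fail whenever $m_1<n/r$. So $m_0=n$ is optimal for hypersurfaces with $g_0=0$. For $g_0>0$ we make no claim of optimality, and we do not know whether $m_0$ can be taken independent of $g_0$.

\medskip
\noindent\textbf{Notation.} We put $m=\prod m_i$ and usually omit pullbacks. For a bundle $W$, the space $\PP(W)$ parametrises lines in $W$. ``Very general'' means outside a countable union of proper closed subsets. We use freely that finite pullbacks, tensor products, and symmetric and exterior powers of semistable bundles on curves are semistable.

\section{Main result}
We first recall the analytic results we need. Let $(Y,\omega)$ be a compact K\"ahler $n$-fold. For a potential $\varphi$ let $\mathrm{MA}(\varphi)=\omega_\varphi^n/[\omega]^n$ and $I(\varphi)=\int\varphi\,(\mathrm{MA}(0)-\mathrm{MA}(\varphi))$. A functional is \emph{proper} if it is at least $\varepsilon I-\mathrm{const}$ for some $\varepsilon>0$. For a closed real $(1,1)$-form $\chi$, let $\cJ_\chi$ be the functional vanishing at $0$ with differential
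\[\big(n\chi\wedge\omega_\varphi^{n-1}-c_\chi\,\omega_\varphi^n\big)/[\omega]^n,\qquad c_\chi=n[\chi][\omega]^{n-1}/[\omega]^n.\]
It is linear in $\chi$, it changes by a bounded amount when $\chi$ moves in its class, and $0\le\cJ_\omega\le I$. Let $\Ent_v(\varphi)$ be the entropy of $\mathrm{MA}(\varphi)$ relative to a probability measure $v$. If $v$ has $L^p$ density for some $p>1$, then $\Ent_v$ is proper on bounded potentials, by the positivity of Tian's $\alpha$-invariant \cite{tian} and the inequalities of H\"older and Jensen. The K-energy is $\cM=\Ent_{\mathrm{MA}(0)}+\cJ_{-\mathrm{Ric}\,\omega}$.

\begin{thm}\label{analytic}
\emph{(i) (\cite[Theorem 1.1]{gchen})} Suppose that $\chi$ is K\"ahler and that, for some $\varepsilon>0$, every subvariety $Z$ of dimension $0<p<n$ satisfies
$\int_Z(c_\chi\omega^p-p\chi\wedge\omega^{p-1})\ge\varepsilon\int_Z\omega^p$. Then $\cJ_\chi$ is proper.

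\emph{(ii) (\cite{CC}; \cite[Theorem 4.1]{ADS})} If $\cM$ is proper, then $[\omega]$ contains a cscK metric. It suffices to have properness on the potentials invariant under a finite group of automorphisms preserving $\omega$.
\end{thm}

Now let $X$ be as in the Introduction. On $\PP(E)$ we have $\xi^e=d$, $\xi^{e-1}\Phi=1$ and $\Phi^2=0$. So on $X$ we have $N^n=0$, $N^{n-1}\Phi=m$ and $\cL_A\equiv N+b\Phi$ with $b=h+\deg A$. By adjunction
\[K_X\equiv\kappa N+\tau\Phi,\qquad\kappa=M-e,\quad\tau=\kappa h+d+2g-2.\]

\begin{lem}\label{mumax}
The bundle $E$ is $\mu^r$-semistable if and only if $\mu_{\max}(V)\le h$. A subbundle of $V$ of slope greater than $h$ has rank less than $n$.
\end{lem}
\begin{proof}
Let $Q=E/F$ have rank $0<q<n$. Then $\deg F=\deg Q^*-nh$, so $\mu^r(F)>-h$ is equivalent to $\deg Q^*>qh$. Every subbundle of $V$ has degree at most $d=nh$, because the quotient is globally generated. Both claims follow.
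\end{proof}

Given a polarisation $L\equiv N+b\Phi$ and a subscheme $Z$, let $D$ be the exceptional divisor of the blowup $\widetilde X$ of $X$ along $Z$. Put $\beta(x)=(L-xD)^{n-1}\Phi/(n-1)!$. Since $\alpha_0(x)=(L-xD)^n/n!$, we have
\begin{equation}\label{key}
\alpha_0(x)-b\beta(x)=(N-xD)^n/n!.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $Q=E/F$, $q=\rk Q$ and $\sigma=\mu(Q^*)-h$. By Lemma \ref{mumax}, $\sigma>0$ and $q<n$. We assume only that $X$ is normal and that $Z$ has codimension $q$ in $X$, as holds for general $X$ by Bertini's theorem. Then $Z$ is regularly embedded. Hence $\widetilde X$ is the full preimage of $X$ in $\mathrm{Bl}_{\PP(F)}\PP(E)\subset\PP(E)\times_C\PP(Q)$, and it is a local complete intersection with canonical class $K_X+(q-1)D$.

The class $\zeta=\xi-D$ is the pullback of $\cO_{\PP(Q)}(1)$. As $V$ and $Q^*$ are nef, $L-cD=(1-c)\xi+c\zeta+\pi^*A$ is ample for $0<c<1$. So $\epsilon(Z,L)\ge1$. Also $\alpha_0(1)=0$, since $\dim\PP(Q)<n$.

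The number $\xi^{n-i}\zeta^i$ equals $md$ for $i<q$, equals $m\deg Q^*$ for $i=q$, and vanishes for $i>q$. The number $\xi^{n-1-i}\zeta^i\Phi$ equals $m$ for $i<q$ and vanishes otherwise. Therefore
\[n!\int_0^1(\alpha_0-b\beta)=\frac1{n+1}\sum_{i=0}^nN^{n-i}(\zeta-h\Phi)^i=\frac{mq\sigma}{n+1},\qquad n!\int_0^1\beta=mq,\]
and $n!\,\alpha_0(0)=nbm$. Riemann--Roch on $\widetilde X$ gives
\[-2\alpha_1-\alpha_0'=\kappa n\alpha_0+(\tau-\kappa b)\beta-(\kappa x+q)\alpha_0',\qquad-2\mu(X,L)=\kappa(n-1)+\tau/b.\]
Integrating by parts, we obtain
\begin{align*}
2\big(\mu_1(Z,L)-\mu(X,L)\big)\int_0^1\alpha_0
&=\Big(\frac\tau b-\kappa\Big)\int_0^1(\alpha_0-b\beta)-\kappa\int_0^1\alpha_0-q\alpha_0(0)\\
&=\frac{mq}{n!}\Big[\Big(\frac\tau b-2\kappa\Big)\frac{\sigma}{n+1}-(\kappa+n)b\Big].
\end{align*}
This is positive exactly when \eqref{threshold} holds.
\end{proof}

More generally, any failure of nefness of $N$ causes instability in large genus. The expansion in small $c$ used below is that of Lejmi and Sz\'ekelyhidi \cite{LS}.

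\begin{lem}\label{basechange}
Let $X$ be normal and $L\equiv N+b\Phi$ ample. Let $Z\subset X$ have dimension $p<n$, and suppose that its Segre class satisfies $N^p\cdot s_p(Z,X)<0$; for instance, $Z$ may be an integral curve with $N\cdot Z<0$. For a finite cover $\gamma\colon C'\to C$ with $X'=X\times_CC'$ normal, put $R=(2g(C')-2)/\deg\gamma-(2g-2)$. If $R$ is large enough, the preimage $Z'$ of $Z$ slope-destabilises $(X',L)$.
\end{lem}
\begin{proof}
We have $(N-xD)^n=-\binom np(N^p\cdot s_p(Z,X))\,x^{n-p}+O(x^{n-p+1})$. By \eqref{key} we can fix $0<c<\epsilon(Z,L)$ with $\int_0^c(\alpha_0-b\beta)>0$. Blowing up commutes with flat base change, so $c<\epsilon(Z',L)$. The bundle $\gamma_*\cO_{C'}$ has slope $-R/2$, so the polynomials of $Z'$ are $\deg\gamma\cdot\alpha_0$ and $\deg\gamma\cdot(\alpha_1-R\beta/2)$. As $\alpha_0(0)=b\beta(0)$, we get
\[\mu_c(Z',L)-\mu(X',L)=\mu_c(Z,L)-\mu(X,L)+\frac{R}{2b}\cdot\frac{\int_0^c(\alpha_0-b\beta)}{\int_0^c\alpha_0}.\qedhere\]
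\end{proof}

In the other direction, nefness gives metrics.

\begin{lem}\label{J}
Let $Y$ be a projective $n$-dimensional manifold mapping onto $C$, with fibre class $\Phi$. Let $N$ be nef and relatively ample, with $N^n=0$. For real $b>0$ the class $L=N+b\Phi$ is K\"ahler, and the following hold.

\emph{(i)} If $[\chi]=\kappa N+\tau\Phi$ with $\kappa,\tau>0$, then $\cJ_\chi$ is bounded below on the potentials of $L$.

\emph{(ii)} If $K_Y\equiv\kappa N+\tau\Phi$ with $\kappa,\tau\ge0$, then $L$ contains a cscK metric.
\end{lem}
\begin{proof}
The class $N+b\Phi$ is ample for $b\gg0$ and nef for $b=0$, hence ample for all $b>0$. In (i) we may thus take $\chi$ K\"ahler, and $c_\chi=\kappa(n-1)+\tau/b$. For $Z$ of dimension $0<p<n$, the numbers $u=N^p\cdot Z$ and $w=pb\,N^{p-1}\Phi\cdot Z$ are nonnegative, with sum $L^p\cdot Z$. We compute
\[(c_\chi L^p-p\chi L^{p-1})\cdot Z=\big(\kappa(n-1-p)+\tau/b\big)u+\kappa(n-p)w\ge\min(\kappa,\tau/b)\,L^p\cdot Z.\]
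So Theorem \ref{analytic}(i) applies. For (ii), write $\cM=(\Ent-\varepsilon\cJ_\omega)+\cJ_{\varepsilon\omega-\mathrm{Ric}\,\omega}$. For small $\varepsilon>0$ the first term is proper, and the second is bounded below by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a), assuming Theorem \ref{nef}]
A very general $X$ is smooth and connected, and $N$ is nef on it with $N^n=0$. So $N+b\Phi$ is ample exactly when $b>0$. If $M\ge e$, Lemma \ref{J}(ii) finishes the proof. If moreover $V$ is ample and $n\ge3$, then $N$ and $\Phi$ span $H^2(X,\R)$ by the Lefschetz theorem, and the lemma covers every K\"ahler class up to scale.

Since $m_i\ge n\ge2$, the only case with $M<e$ is $r=1$, $m_1=n$, $g_0=0$. We first treat a hypersurface of Fermat type, by the interpolation method of \cite{ADS}.

Write $V=\gamma^*\bigoplus_{l=0}^n\cO(a_l)$ with $\gamma\colon C\to\PP^1$. Put $a=\sum a_l$ and $U=\bigoplus\cO(na_l)$. As $0\le na_l\le a$, a general map $U\to\cO(a)^{\oplus n}$ is surjective, and its kernel is a line bundle of degree zero. So a general section $(p_l)$ of $U$ has quotient $\cO(a)^{\oplus n}$, and
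\[Y=\Big\{\sum p_ly_l=0\Big\}\subset\PP(\gamma^*U^*)\]
is isomorphic to $C\times\PP^{n-1}$. By Bertini's theorem $Y$ is transverse to all coordinate strata, and the coordinate hyperplanes cut a simple normal crossing divisor $B$ on it. Thus $X=\{\sum p_lx_l^n=0\}\subset\PP(E)$ is smooth, and $y_l=x_l^n$ defines a Galois cover $\theta\colon X\to Y$. If $H$ is the hyperplane class of $\PP^{n-1}$, then
\[\theta^*H=nN,\qquad K_X=\theta^*\big(K_Y+(1-\tfrac1n)B\big),\qquad K_Y+B\equiv H+(d+2g-2)\Phi.\]

Fix $b>0$ and a product cscK metric $\omega_Y$ in the class $H/n+b\Phi$. Choose a Hermitian metric on $\cO(B)$, with curvature $\chi_B$ and canonical section $s_B$. For $0\le t<1$ let $v_t$ be the probability measure proportional to $|s_B|^{-2t}\omega_Y^n$, and put
\[\cM_t=\Ent_{v_t}+\cJ_{t\chi_B-\mathrm{Ric}\,\omega_Y}.\]
Up to additive constants this is affine in $t$. The functional $\cM_0$ is bounded below on continuous $\omega_Y$-plurisubharmonic functions, because a cscK metric minimises the extended K-energy \cite{BB,BDL}. For $t$ close to $1$, Lemma \ref{J}(i) and regularisation bound the second term of $\cM_t$ from below, so $\cM_t$ is proper. Hence $\cM_{1-1/n}$ is proper.

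A Galois-invariant K\"ahler form in $N+b\Phi$ can be written $\theta^*(\omega_Y+dd^c\psi)$ with $\psi$ continuous. Its K-energy is $\cM_{1-1/n}(\psi)+O(1)$, because $\theta^*v_{1-1/n}$ is a smooth volume form. The two functionals $I$ also agree up to $O(1)$. So $X$ has a cscK metric in this class by Theorem \ref{analytic}(ii).

This $X$ has no nonzero holomorphic vector fields. Such a field induces one on $C$ which vanishes at the zeros of the $p_l$, where the fibres are singular. As $g\ge1$, the field is vertical. For $n\ge3$ the smooth fibres have no vector fields. For $n=2$ the fibres are reduced, so a vertical field is a section of $-K_{X/C}$, that is, of $V\otimes\det V^{-1}$. This bundle has no sections, since $\mu_{\max}(V)<d$.

Finally, in a flat family of smooth polarised varieties with finite automorphism groups, the cscK locus is a countable intersection of Zariski open sets \cite[Theorem 1.1]{dervan}. We apply this, for each rational $b>0$, to a Zariski neighbourhood of the Fermat member of $|\cO(n)|$.
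\end{proof}

It remains to prove Theorem \ref{nef}. Nefness on one fibre of a proper family over an irreducible base implies nefness on the very general fibre, with no flatness assumption \cite[Theorem 1.2.17, Proposition 1.4.14]{laz}. If $E$ is not $\mu^r$-semistable, then for general $X$ the subscheme $Z$ of part (b) has $N^{n-q}\cdot Z=-mq\sigma<0$. So $N$ is nef on no $X$ at all. This proves one implication. It also shows that Lemma \ref{basechange} then applies to every normal $X$, general or not.

For the other implication we allow twisted equations. Let $V$ be any bundle of rank $n+r$ on a curve, with $r\ge0$, and let $P_1,\dots,P_r$ be line bundles. Call $(V;P_1,\dots,P_r)$ \emph{good} if there are $f_i\in H^0(S^{m_i}V\otimes P_i)$ such that
\[\xi-h\Phi,\qquad\text{where now }h=\frac1n\Big(\deg V+\sum\frac{\deg P_i}{m_i}\Big),\]
is nef on their common zero locus in $\PP(V^*)$. Very general $f_i$ then have the same property. When all $P_i$ are trivial we say that $V$ is good. We shall use four simple facts.
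\begin{enumerate}
\item Goodness is preserved by finite pullback.
\item For a line bundle $P$, the data $(V\otimes P;P_i)$ are good if and only if $(V;P_i\otimes P^{m_i})$ are.
\item If $(V;P_2,\dots,P_r)$ is good, so is $(\cO\oplus V;\cO,P_2,\dots,P_r)$. Take for $f_1$ a power of the new coordinate.
\item For $r=0$ a semistable bundle is good, by \cite[Theorem 3.1]{miyaoka}.
\end{enumerate}
The next lemma moves part of the degree onto a rational tail.

\begin{lem}\label{glue}
Let $V=\bigoplus V_j$, let $x\in C$, and let $a_j,b_i\ge0$ be integers. Put $V'=\bigoplus V_j(-a_jx)$ and $P_i'=P_i(-b_ix)$, and suppose $H^1(S^{m_i}V'\otimes P_i'(-x))=0$ for all $i$. If $(V';P_i')$ is good on $C$ and $(\bigoplus\cO(a_j)^{\oplus\rk V_j};\cO(b_i))$ is good on $\PP^1$, then $(V;P_i)$ is good.
\end{lem}
\begin{proof}
Blow up $C\times\C$ at $(x,0)$, with exceptional curve $R$. The bundles $\bigoplus V_j(-a_jR)$ and $P_i(-b_iR)$ restrict to the two good sets of data on the components of the central fibre $C\cup R$, and to $(V;P_i)$ on the other fibres. On each component, the bundles of equations have no $H^1$ after twisting down by the node. So they have no $H^1$ on $C\cup R$, and restriction of sections to either component is surjective.

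Choose very general equations on $C\cup R$ and extend them to the family. Let $h'$ and $h''$ be the constants of the two components, so that $h=h'+h''$. The class $\xi-h\Phi+h''R$ restricts to $\xi-h'\Phi$ over $C$ and to $\xi-h''\Phi$ over $R$. So it is nef on the central zero locus, and hence on the very general one.
\end{proof}

\begin{prop}\label{rational}
On $\PP^1$ let $V=\bigoplus\cO(a_l)$, with $0\le a_l\le\deg V/n$. If all $m_i\ge n$, then $V$ is good.
\end{prop}
\begin{proof}
We begin with Ottem's case \cite{ottem}: for one equation of degree $k\ge n$, the data $(\cO^{\oplus n+1};\cO(k))$ are good. Here $h=1/n$.

If $k=n$, take $f=\sum_lt_0^lt_1^{n-l}x_l^n$. The $n$-th power map sends its zero locus to $\PP(W^*)$, where $W=\cO^{\oplus n+1}/\cO(-n)\cong\cO(1)^{\oplus n}$. So $n\xi-\Phi$ is nef on it.

If $k>n$, take an elliptic curve with a map of degree $k$ to $\PP^1$, and on it a semistable bundle $W$ of rank $n$ and degree $k$ \cite{atiyah}. As $\mu(W)>1$, it is generated by $n+1$ sections, so $W=\cO^{\oplus n+1}/\det W^{-1}$. Let $f$ be the norm of the linear form defining $\PP(W^*)$. It has bidegree $(k,k)$. Its zero locus is the image of $\PP(W^*)$, where the pullback of $\xi-\Phi/n$ is nef by (4).

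By (3) and Lemma \ref{glue}, $(\cO^{\oplus n+r};\cO(m_1),\dots,\cO(m_r))$ is good for every $r$. By (2), so is $\cO(1)^{\oplus n+r}$. By (3) and (4), $\cO(1)^{\oplus j}\oplus\cO^{\oplus e-j}$ is good for all $j\ge n$, and so is the trivial bundle.

In general let $a=\max a_l>0$. List the index $1$ exactly $a_1$ times, then the index $2$ exactly $a_2$ times, and so on, and deal this list cyclically into $a$ sets. No set receives an index twice, and each has at least $\lfloor\deg V/a\rfloor\ge n$ elements. Thus $(a_l)$ is a sum of vectors of zeros and ones, each with at least $n$ ones. Lemma \ref{glue} concludes the proof.
\end{proof}

In higher genus the elliptic curve is replaced by the following construction.

\begin{prop}\label{covers}
Let $V=\bigoplus V_j$ be a sum of semistable bundles on a curve $C$ of genus $g$, of total rank $e=n+r$ and degree $d$, with $n,r\ge1$. Suppose $0<\mu(V_j)<h=d/n$ for all $j$. Let $\nu=\sum(\rk V_j)^2$ and fix an integer
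\[k\ge\max\big(2e^5(2g+1),\ 2\cdot3^{re}e^2d\big).\]
For $1\le i\le r$ and $k'\in\{k,k+1\}$ there are a cover $C_{i,k'}\to C$ of degree $k'^{\,\nu}$ and a section $s_{i,k'}\in H^0(C_{i,k'},V)$ with the following property. For all $k_1,\dots,k_r\in\{k,k+1\}$, the curve $C_{1,k_1}\times_C\dots\times_CC_{r,k_r}$ is smooth and connected, and on it the $s_{i,k_i}$ are everywhere independent with semistable quotient $V/\cO^{\oplus r}$.
\end{prop}
\begin{proof}
The covers are obtained by choosing general members of linear systems, one after another. Each choice is subject to finitely many dense open conditions, so all $2^r$ tuples $(k_i)$ can be accommodated together, and we describe one of them. Throughout the proof, degrees and intersection numbers computed over a cover of $C$ are divided by the degree of that cover. Put $\delta=1/(2e^3)$.

\smallskip
\emph{Step 1: approximating $V$ by a sum of line bundles.}
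Let $W_1,\dots,W_e$ be a list in which each $V_j$ occurs $\rk V_j$ times. Write $e_l$ and $\mu_l$ for the rank and slope of $W_l$. Then $\sum e_l=\nu$ and $1/e\le\mu_l\le h-1/e^2$.

On $\PP(W_l)$ let $\Lambda_l\subset W_l$ be the tautological line bundle and put $\lambda_l=\mu_l\Phi-c_1(\Lambda_l)$. This class is nef, $\lambda_l^{e_l}=0$, and the relative canonical class is $-e_l\lambda_l$. Given $i$, choose $\beta_l\in(2g,2g+1]$ with $k_i\mu_l+\beta_l\in\Z$. A line bundle of class $k_i\lambda_l+\beta_l\Phi$ is ample. It is also globally generated, since its direct image is semistable of slope $\beta_l$.

Cut $\PP(W_1)\times_C\dots\times_C\PP(W_e)$ by $e_l-1$ general divisors of this kind from the $l$-th factor, for every $l$. We get a curve $B_i$ of degree $k_i^{\nu-e}$ over $C$. These linear systems stay ample and free after finite base change. So by Bertini's theorem $B_i$ and $B=B_1\times_C\dots\times_CB_r$ are smooth and connected.

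On $B_i$ let $U_i=\bigoplus\Lambda_l$. The map $U_i\to V$ is generically an isomorphism. It has rank at least $e-1$ everywhere, because $B_i$ avoids any given locus of codimension two. We have $\deg\Lambda_l=\mu_l-(e_l-1)\beta_l/k_i$, so the determinant vanishes on a divisor $\mathfrak d_i$ with
\begin{equation}\label{approx}
\deg\mathfrak d_i\le e^2(2g+1)/k\le\delta,\qquad V(-\mathfrak d_i)\subset U_i\subset V,\qquad\deg\Lambda_l\ge\frac1{2e}.
\end{equation}
By adjunction,
\[\frac{2g(B_i)}{\deg(B_i/C)}\le2g+\sum_le_l(e_l-1)\beta_l\le e^3(2g+1)\le k_i\deg\Lambda_l.\]
Hence each $\Lambda_l^{k_i}$ is globally generated on $B_i$. Let $\Sigma_{il}\to B_i$ be the ruled surface compactifying the total space of $\Lambda_l$, with zero section $O_{il}$ and section at infinity $\infty_{il}$. Then $O_{il}^2=\deg\Lambda_l>0$, the system $|k_iO_{il}|$ is free, and its general member misses $\infty_{il}$.

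\smallskip
\emph{Step 2: the universal quotient is stable.}
Let $T$ be the fibre product over $B$ of the pullbacks of all the $\Sigma_{il}$. It compactifies the total space $T^\circ$ of $U_1\oplus\dots\oplus U_r$. The tautological sections $s_1,\dots,s_r$ of $V$ on $T^\circ$ define a sequence
\[0\to\bigoplus_i\cO_T\Big(-\sum_l\infty_{il}\Big)\to V\to\cQ\to0.\]
The first map is injective on fibres outside a locus of codimension at least two. Indeed, in a general fibre of $T^\circ\to B$ it degenerates in codimension $n+1$. It does not degenerate on a whole fibre, because each $s_i$ ranges over a subspace of dimension at least $e-1\ge r$. Nor does it degenerate at the generic point of $\infty_{il}$, where the $i$-th vector generates $\Lambda_l$ and the others are general. So $\cQ$ is torsion free of rank $n$.

We measure slopes on $T$ against the zero section $\prod O_{il}$. Then $\mu(\cQ)=h$, and we claim that
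\begin{equation}\label{gap}
\mu(\cG)\le h-\frac1{2e^2}\qquad\text{for all }\cG\subset\cQ\text{ of rank }0<\rho<n.
\end{equation}

On $T^\circ$ the line bundle $\det\cG$ is the pullback of a line bundle $\Gamma$ on $B$, of degree $\rho\mu(\cG)$. Wedging with $s_1\wedge\dots\wedge s_r$ gives a nonzero map $\Omega\colon\Gamma\to\bigwedge^{\rho+r}V$, first outside codimension two and then on all of $T^\circ$. It satisfies $\Omega\wedge s_i=0$ for all $i$. These equations persist when we replace $\Omega$ by a nonzero component which is homogeneous, of degree $a_i$ say, in each $s_i$. By \eqref{approx} we obtain a nonzero map on $B$,
\[\Omega\colon\Gamma\Big(-\sum a_i\mathfrak d_i\Big)\to\textstyle\bigwedge^{\rho+r}V\otimes\bigotimes_iS^{a_i}V^*.\]
The target splits into weight spaces for the torus scaling the $V_j$, and the summand of weight $(w_j)$ is semistable of slope $\sum w_j\mu(V_j)$. The equations $\Omega\wedge s_i=0$ are $GL(V)$-invariant, so we may assume that $\Omega$ has a single weight $(w_j)$.

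At a point of $B$ where $\Omega\ne0$, choose a basis $v_1,\dots,v_e$ of $V$ with $v_l\in W_l$. Take a nonzero component $\Omega_u$ of $\Omega$ of weight $u\in\Z^e$ for the diagonal torus. Then $u_l\le1$ for all $l$, $\sum u_l=\rho+r-\sum a_i$, and $\sum u_l\mu_l=\sum w_j\mu(V_j)$.

Let $J=\{l:u_l=1\}$. For $l\in J$ every term of $\Omega_u$ contains $v_l$, so $\Omega_u\wedge v_l=0$. Thus for general $s_1,\dots,s_r$ the nonzero $(\rho+r)$-vector $\Omega_u(s_1,\dots,s_r)$ is killed by wedging with a subspace of dimension $\min(|J|+r,e)$. Such a subspace has dimension at most $\rho+r<e$. Hence $|J|\le\rho$. Since $\mu_l\ge\delta$, we conclude that
\[\deg\Gamma\le\sum u_l\mu_l+\delta\sum a_i=\sum u_l(\mu_l-\delta)+(\rho+r)\delta\le\rho\max_l\mu_l+r\delta.\]
This proves \eqref{gap}.

\smallskip
\emph{Step 3: restriction to a curve.}
Cut $T$ successively by the pullbacks of general members of the $re$ systems $|k_iO_{il}|$, obtaining $T=T_0\supset T_1\supset\dots\supset T_{re}$. These systems are free and big on the ruled surfaces. So by Bertini's theorem $T_t$ is the fibre product of the remaining $re-t$ ruled surfaces over a smooth connected curve. The degeneracy locus keeps codimension at least two. Hence $\cQ_t=\cQ|_{T_t}$ is torsion free, and the $s_i$ are everywhere independent on the curve $T_{re}$. We measure slopes on $T_t$ against its zero section.

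We show by induction that the subsheaves of $\cQ_t$ of rank $0<\rho<n$ have slope at most $h-\eta_t$, where $\eta_t=3^{-t}/(2e^2)$. We may assume $n\ge2$. The argument is the restriction method of Bogomolov and Langer, keeping track of the gap. It uses the following inequality \cite[Theorem 5.1]{langer}. Let $D_1,\dots,D_s$ be nef divisors on a complex projective manifold of dimension $s+1$, let $\Theta=D_2\cdots D_s$, and suppose $\ell=D_1^2\Theta>0$. Then a torsion free sheaf $\cK$ of rank $n$ satisfies
\begin{equation}\label{langer}
\ell\,\Delta(\cK)\Theta+n^2\big(\mu_{\max}(\cK)-\mu(\cK)\big)\big(\mu(\cK)-\mu_{\min}(\cK)\big)\ge0,
\end{equation}
where $\Delta=c_1^2-2n\,\mathrm{ch}_2$ and slopes are taken against $D_1\Theta$.

We take for $D_1,\dots,D_s$ the remaining divisors $O_{il}$ on $T_t$, ordered so that $T_{t+1}\in|k_iD_1|$. Then $\ell\ge1/(2e)$. The class $\Theta$ is that of a ruled surface, on which $\cQ_t$ has the K-theory class of $V-\cO^{\oplus r-1}-\cO(-\infty)$, with $\infty^2=-\ell$. So $\Delta(\cQ_t)\Theta=2d-(n+1)\ell<2d$.

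Let $\cG\subset\cQ_{t+1}$ be saturated, of rank $0<\rho<n$ and slope $h-\eta$. Put $\rho'=n-\rho$ and $\cK=\ker(\cQ_t\to\cQ_{t+1}/\cG)$. By Grothendieck--Riemann--Roch,
\[\mu(\cK)=h-\rho'k_i\ell/n,\qquad\Delta(\cK)\Theta=\Delta(\cQ_t)\Theta+2nk_i\rho\eta-\rho\rho'k_i^2\ell.\]
We have $\cQ_t(-k_iD_1)\subset\cK\subset\cQ_t$ and $k_i\ell\ge n\eta_t$. So the induction hypothesis gives $\mu_{\max}(\cK)\le h-\eta_t$ and $\mu_{\min}(\cK)\ge h-k_i\ell$. Now \eqref{langer} yields
\[0\le\ell\big(2d+2nk_i\rho\eta-\rho\rho'k_i^2\ell\big)+(\rho'k_i\ell-n\eta_t)\rho k_i\ell=\ell\big(2d+nk_i\rho(2\eta-\eta_t)\big).\]
Hence $\eta\ge\eta_t/2-d/(2k)\ge\eta_t/3$, because $k\ge3d/\eta_t$ for $t<re$. This completes the induction, and $\cQ_{re}$ is stable.

Let $C_{i,k_i}$ be the fibre product over $B_i$ of the $e$ curves chosen in $\Sigma_{i1},\dots,\Sigma_{ie}$. It has degree $k_i^\nu$ over $C$ and carries the regular section $s_i$. The fibre product of these $r$ curves over $C$ is $T_{re}$.
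\end{proof}

\begin{proof}[End of the proof of Theorem \ref{nef}]
Let $\mu_{\max}(V)\le h$. We must show that $V$ is good. By (1) we may assume $C=C_0$. By Proposition \ref{rational} we may assume $g=g_0>0$. In the estimates below $e$ always denotes the original rank. We make three reductions.

First, a quotient bundle of $V$ of degree zero is globally generated, hence trivial, and it splits off by lifting sections. So $V$ is the sum of a trivial bundle and a bundle with $\mu_{\min}>0$. The latter has rank at least $n$, since $\mu_{\max}\le d/n$. By (3) and (4) we may assume $\mu_{\min}(V)>0$ and $r\ge1$.

Second, any bundle $V'$ of rank at most $e$ with $\mu_{\min}(V')>0$ has $H^1(S^{m_i}V'(-x))=0$ for $x\in C$, because $m_i/e>2g-1$. So equations extend from the central fibre when $V$ is degenerated to the sum of its Harder--Narasimhan factors. We may therefore assume $V=\bigoplus V_j$ with $V_j$ semistable.

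Third, we bound the degree. The point $(\mu(V_j)/h)_j$ lies in the polytope
\[\Big\{(y_j):0\le y_j\le1,\ \sum(\rk V_j)\,y_j=n\Big\}.\]
A vertex $v$ has at most one coordinate different from $0$ and $1$, so $q_vv$ is integral for some integer $1\le q_v\le e$. By Carath\'eodory's theorem $(\mu(V_j))_j=\sum c_vq_vv$, with at most $e$ terms and all $c_v>0$. Apply Lemma \ref{glue} with $(a_j)=\sum(\lceil c_v\rceil-1)q_vv$ and $b_i=0$. The bundle on $\PP^1$ is good by Proposition \ref{rational}. The summands of $V'$ have slopes in $(0,h']$, where $h'=\deg V'/n\le e^2$. Replacing $V$ by $V'$, we may assume $d\le e^3$.

Now write $V=V^h\oplus V^{<}$, where $V^h$ collects the summands of slope $h$. As $\mu(V)<h$, the bundle $V^<$ is nonzero, so it has positive degree. With $n'=n-\rk V^h$, its degree is $n'h$ and its rank is $n'+r$. In particular $n'\ge1$. Since $r\le e-2$ and $2e^5\le9^e$, Proposition \ref{covers} applies to $V^<$ with $k=3^{e^2}(2g+1)$.

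The integers $k^\nu$ and $(k+1)^\nu$ are coprime, and their product is at most $m_0$. So $m_i=y_ik^\nu+z_i(k+1)^\nu$ for some integers $y_i,z_i\ge0$. Regard the $s_{i,k'}$ as linear forms on the pullbacks of $\PP(E)$, take their norms, and put
\[f_i=\mathrm{Nm}(s_{i,k})^{y_i}\,\mathrm{Nm}(s_{i,k+1})^{z_i}\in H^0(C,S^{m_i}V).\]
The common zero locus of the $f_i$ is covered by the images of the bundles $\PP(W^*)$ over the curves $C_{1,k_1}\times_C\dots\times_CC_{r,k_r}$, where $W=V^h\oplus(V^</\cO^{\oplus r})$. Each $W$ is semistable, of slope $h$ times the degree of the cover. By (4) the pullback of $N$ to each $\PP(W^*)$ is nef. So $V$ is good.
\end{proof}

\section{Two examples}
Let $\gamma\colon C\to\PP^1$ be a hyperelliptic curve, with hyperelliptic divisor $H$. We first consider conic bundles, so that $n=2$, $r=1$ and $m_1=2$.

Stoppa and Tenni take $V=\cO\oplus\cO(H)\oplus\cO(D)$ with $\deg D\ge3$. Here $h=1+\frac12\deg D$, and as $A\to0$ inequality \eqref{threshold} becomes $2g-2>6h/(h-2)$. The right hand side is at most $30$, which recovers their bound $g>16$.

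Now take $V=\cO(a_0H)\oplus\cO(a_1H)\oplus\cO(a_2H)$, with $0\le a_0\le a_1\le a_2$ and $a_2>0$. Then $m_0=2$, and $E$ is $\mu^1$-semistable exactly when
\[a_2\le a_0+a_1.\]
If this triangle inequality holds, a very general conic bundle in $|\cO(2)|$ has a cscK metric in every ample class $c_1(\cL_A)$. If it fails, then for each fixed value of $\deg A>0$ the conic bundle is slope unstable once $g$ is large.

Our second example shows that the hypothesis on the degrees cannot be dropped, even for fibres of general type. The instability here comes from no subbundle of $E$.

\begin{prop}
Let $V=\cO(H)^{\oplus e}$, so that $E$ is $\mu^r$-semistable. Fix degrees $m_1,\dots,m_r$ with $rm_1<n$, and fix $\deg A>0$. For all large $g$, a general $(X,\cL_A)$ is slope unstable.
\end{prop}
\begin{proof}
For $g\ge\max m_i$ all sections of $\cO(m_iH)$ come from $\PP^1$. So $X$ is the pullback of a general complete intersection $X_0\subset\PP^1\times\PP^{e-1}$ of bidegrees $(m_i,m_i)$. If $\zeta$ is the hyperplane class of $\PP^{e-1}$, then $N=\zeta-\frac rn\Phi$ on $X_0$.

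Write the first equation as $\sum_{j=0}^{m_1}t_0^jt_1^{m_1-j}F_j(x)$, and let $Z\subset X_0$ be the locus where all the $F_j$ vanish. It is smooth of dimension $p=n-m_1>0$, so $s_p(Z,X_0)=[Z]$. Its class in $\PP^1\times\PP^{e-1}$ is a positive multiple of $\zeta^{m_1+1}(\zeta+\Phi)^{r-1}$. Therefore $N^p\cdot Z$ is a positive multiple of
\[r-1-\frac{pr}n=\frac{rm_1-n}{n}<0.\]
Lemma \ref{basechange} now applies, with $R=g+1$. The resulting bound on $g$ is the same for all general $X_0$, because the polynomials $\alpha_0,\alpha_1,\beta$ are the same and the Seshadri constant of $Z$ is at least $1/m_1$.
\end{proof}

In particular, for hypersurfaces with $g_0=0$, Theorem \ref{main}(a) holds in every degree $m_1\ge n$ and fails, for some $E$, in every degree $2\le m_1<n$.

\end{document}
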